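\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Top}{\mathcal T\mathrm{op}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\HH}{\mathbf H}
\newcommand{\op}{\mathrm{op}}
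\newcommand{\post}{\mathrm{post}}
\newcommand{\LC}{\mathrm{LC}}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\newcommand{\uAut}{\underline{\mathrm{Aut}}}
\newcommand{\uIso}{\underline{\mathrm{Iso}}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator*{\colim}{colim}

\title{The exact range of higher Galois theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the coefficients for which higher Galois theory holds.
Hoyois proved that the $n$-truncated locally constant sheaves in a locally $n$-connected $\infty$-topos are the representations of its shape.
We give a necessary and sufficient condition on a class of truncated fibers, of arbitrary heights, for this equivalence to hold in all locally $n$-connected $\infty$-topoi; the case $n=-1$ is that of arbitrary $\infty$-topoi.
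For a single countable fiber $A$, the condition is that $\pi_j\Aut(A)$ be countable for all $j>n$, and when it fails, the sheaves with fiber $A$ are not even invariant under shape equivalences.
The same criteria govern untruncated fibers in Postnikov complete $\infty$-topoi.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines how far the Galois theory of $\infty$-topoi extends. Given an $\infty$-topos $\cX$ with shape $\Pi_\infty\cX$ and a full subcategory $\cC$ of spaces, there is a monodromy functor
\[
\mu\colon\Fun(\Pi_\infty\cX,\cC)\to\LC(\cX,\cC)
\]
to the locally constant sheaves with fibers in $\cC$. Lurie showed that $\mu$ is an equivalence when $\cX$ is locally $\infty$-connected \cite[Theorem A.1.15]{HA}. The main theorem of Hoyois \cite[Theorem 3.13]{Hoy} shows that it is an equivalence when $\cX$ is locally $n$-connected and $\cC$ consists of the $n$-truncated spaces. Hoyois also treats truncated fibers with finite homotopy groups in any $\infty$-topos \cite[Theorem 4.3]{Hoy}, and pointed Eilenberg--Mac Lane objects in a locally connected one \cite[Corollary 3.17]{Hoy}. The later treatments known to us assume either local connectivity up to the height of the fibers \cite{HPT,Lehner} or finite homotopy groups \cite{HSS}. We show that the equivalence holds well beyond these cases, and we find where it stops.

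In \S\ref{sec:limits}, we characterize the cofiltered limits of spaces that are preserved by the constant sheaf functor of every Postnikov complete, locally $n$-connected $\infty$-topos. The answer is a homotopy-theoretic condition that we call \emph{$n$-stability}. It is a relative of the stability of Edwards and Geoghegan \cite{EG}. For towers of countable spaces we make it explicit by means of Gray's dichotomy for $\lim^1$ \cite{Gray}; see \cite{Mel} for similar uses of countability in shape theory.

In \S\ref{sec:galois}, we prove the first main result, Theorem~\ref{thm:main}. If $\cC$ consists of truncated spaces, then $\mu$ is an equivalence for all locally $n$-connected $\infty$-topoi if and only if the mapping pro-spaces between objects of $\cC$ are $n$-stable. For countable spaces and $n\geq0$, this means exactly that $\pi_j\Map(A,B)$ is countable for $j>n$ and $A,B\in\cC$. A special case, valid in any cardinality, is that one may take the $(n+k+1)$-truncated spaces with finite $k$-skeleton. The classifications in \cite[Theorems 3.13 and 4.3]{Hoy} arise at the two ends $k=-1$ and $n=-1$ of this family.

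In \S\ref{sec:fiber}, we fix a single fiber and ask whether the shape could classify the remaining sheaves in some other way. It cannot. For a countable truncated space $A$ and any $n\geq-1$, Theorem~\ref{thm:fiber} shows that the following are equivalent:
\begin{itemize}
\item in every locally $n$-connected $\infty$-topos $\cX$, the locally constant sheaves with fiber $A$ are classified by maps $\Pi_\infty\cX\to B\Aut(A)$;
\item such sheaves descend along all shape equivalences of locally $n$-connected $\infty$-topoi;
\item $\pi_j\Aut(A)$ is countable for all $j>n$.
\end{itemize}
For $n=-1$ there is no hypothesis at all on $\cX$. The first two conditions are equivalent also for uncountable $A$.

In \S\ref{sec:examples}, we give examples, and we realize every failure for a countable fiber on a finite-dimensional compact metric space. For sheaves of sets, such failures are what led Fox to overlays \cite{Fox} and Dubuc to covering projections \cite{Dubuc}. We also show that the remaining assertion of Hoyois's theorem, the $n$-connectedness of $\cX\to\beta(\Pi_\infty\cX)$, is optimal.

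All the criteria above hold for untruncated fibers as well, provided the $\infty$-topoi are Postnikov complete. Without that proviso they fail (Example~\ref{ex:post}), and we do not offer a replacement for them in that case.

\subsubsection*{Notation.}
We follow \cite{HTT} and \cite{Hoy}. Throughout, $n\geq-1$ is an integer. A map of spaces is $n$-connected if its fibers are. A space is \emph{countable} if it has the homotopy type of a countable CW complex.

\medskip
\begin{tabular}{ll}
$\cS$, $\Top$ & the $\infty$-categories of spaces and of $\infty$-topoi\\
$\pi\colon\cX\to\cS$ & the terminal geometric morphism; $\pi^*$ is the constant sheaf functor\\
$\pi_!$, $\Pi_\infty\cX=\pi_!\one$ & the pro-left adjoint of $\pi^*$, and the shape of $\cX$\\
$\beta K=\cS_{/K}$ & the classifying $\infty$-topos of a space $K$\\
$\phi\colon\cX\to\beta(\Pi_\infty\cX)$ & the unit of the adjunction between $\Pi_\infty$ and $\beta$\\
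$\uHom$, $\uIso$, $\uAut$ & internal objects of maps, equivalences, and automorphisms
\end{tabular}

\section{Preliminaries on limits of constant sheaves}\label{sec:limits}

An $\infty$-topos $\cX$ is \emph{locally $n$-connected} if $\pi^*\colon\cS_{\leq n}\to\cX_{\leq n}$ preserves products, and hence all limits. This property passes to slices and is automatic for $n=-1$. As observed in the proof of \cite[Lemma 3.5]{Hoy}, it implies that for every space $K$ the functor
\begin{equation}\label{eq:rel}
\pi^*\colon(\cS_{/K})_{\leq n}\to(\cX_{/\pi^*K})_{\leq n}
\end{equation}
preserves limits, since descent identifies it with $\Fun(K,\cS_{\leq n})\to\Fun(K,\cX_{\leq n})$.

We call $\cX$ \emph{Postnikov complete} if $\cX\simeq\lim_m\cX_{\leq m}$. Every object is then the limit of its truncations, so $\cX$ is hypercomplete. The slices of $\cX$ are again Postnikov complete, because the towers $(\cX_{/U})_{\leq m}$ and $(\cX_{\leq m})_{/\tau_{\leq m}U}$ are interleaved. Every $\infty$-topos has a coreflection $\cX^\post\to\cX$ into the Postnikov complete ones, and it induces an equivalence on truncated objects \cite[\S A.7.2]{SAG}. We say that $\cX$ is \emph{$n$-admissible} if it is Postnikov complete and locally $n$-connected. For example, $\beta K$ is $n$-admissible, and so is $\cX^\post$ when $\cX$ is locally $n$-connected.

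A \emph{system} is a functor $T\colon I^\op\to\cS$, where $I$ is a small directed poset. A \emph{subsystem} is given levelwise by unions of components. We say that $\cX$ \emph{preserves} $T$ if the map
\[
\theta_T\colon\pi^*\lim T\to\lim\pi^*T
\]
is an equivalence in $\cX$. Put $Z=\lim T$ and $\beta T=\lim_i\beta T_i\in\Top$. On sections over $U\in\cX$, the map $\theta_T$ is
\begin{equation}\label{eq:rep}
\Map_{\Top}(\cX_{/U},\beta Z)\to\Map_{\Top}(\cX_{/U},\beta T).
\end{equation}
Let $p_i\colon\beta T\to\beta T_i$ be the projections. We use two facts from \cite[\S6.3.3]{HTT}, recalled in \cite[\S2]{Hoy}: the $\infty$-category $\beta T$ is the limit of the $\beta T_i$ along direct images, and
\begin{equation}\label{eq:colim}
L\simeq\colim_i p_i^*p_{i*}L\qquad\text{for every }L\in\beta T.
\end{equation}
For a point $z\in Z$ with images $z_i\in T_i$, let $Q_i\in\beta T$ be the inverse image of $z_i\colon *\to T_i$. By \eqref{eq:colim}, stalks at $z$ are given by
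\begin{equation}\label{eq:stalk}
z^*L\simeq\colim_i\Map(Q_i,L).
\end{equation}

A system is \emph{$n$-strict} if its transition maps are $n$-connected, and \emph{strict} if it is $(-1)$-strict. A global section $s$ of $\lim\pi^*T$ decomposes $\one$ into summands indexed by the components of $T_i$, for each $i$. The components whose summand is nonempty form a strict subsystem of $T$, the \emph{support} of $s$. It is nonempty if $\cX$ is.

The first lemma is contained in \cite[Lemma 3.9 and Corollary 3.20]{Hoy} and their proofs.

\begin{lemma}\label{lem:strict}
If $T$ is $n$-strict, then $\beta T$ is locally $n$-connected. If $T$ is strict and its terms are nonempty, then $\beta T$ is nonempty.
\end{lemma}

\begin{proof}
Let $K\in\cS_{\leq n}$. Since $K\simeq\Map(F,K)$ for every $n$-connected space $F$, the constant functors $T_i\to\cS$ with value $K$ are compatible under direct images. They define an object $\tilde K\in\beta T$ with $\Map(\tilde K,L)\simeq\Map(K,\pi_*L)$, so $\tilde K\simeq\pi^*K$. Limits in $\beta T$ are computed levelwise, which gives the first claim. For the second, take $n=-1$ and $K=\emptyset$.
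\end{proof}

In $\Fun(I^\op,\cS)$, the $n$-strict systems form an accessible subcategory closed under colimits, because the $n$-connected maps do so in the $\infty$-category of arrows. Every system $T$ therefore has a coreflection $T^{(n)}\to T$ into the $n$-strict systems, which we call its \emph{$n$-core}. Constant systems are $n$-strict, so $\lim T^{(n)}\simeq\lim T$.

\begin{lemma}\label{lem:core}
The map $T^{(n)}\to T$ is levelwise $n$-truncated.
\end{lemma}

\begin{proof}
Factor it as $T^{(n)}\to T'\to T$, with the first map levelwise $n$-connected and the second levelwise $n$-truncated. By cancellation for $n$-connected maps, $T'$ is $n$-strict. The universal property then makes $T^{(n)}$ a retract of $T'$ over $T$.
\end{proof}

The next result is modeled on \cite[Lemma 3.7]{Hoy}.

\begin{proposition}\label{prop:core}
If $\cX$ is locally $n$-connected, then $\lim\pi^*T^{(n)}\to\lim\pi^*T$ is an equivalence.
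\end{proposition}

\begin{proof}
Fix $s\colon U\to\lim\pi^*T$. Let $\cE$ be the presentable $\infty$-category of levelwise $n$-truncated maps $T'\to T$, and let $\Phi(T')$ be the space of lifts of $s$ to $\lim\pi^*T'$. The functor $\Phi\colon\cE\to\cS$ is accessible, and it preserves limits because \eqref{eq:rel} does. So it is corepresented by some $W\in\cE$.

Evaluation at $i$ has a right adjoint $R_i\colon(\cS_{/T_i})_{\leq n}\to\cE$, where $(R_iK)_l$ is $T_l\times_{T_i}K$ if $l\geq i$ and $T_l$ otherwise. For $k\geq i$, the map $R_iK\to R_k(T_k\times_{T_i}K)$ is an equivalence at all levels $l\geq k$, so $\Phi$ inverts it. In other words,
\[
\Map_{/T_i}(W_i,K)\to\Map_{/T_i}(W_k,K)
\]
is an equivalence for every $n$-truncated $K\to T_i$. Thus $W_i$ is the $n$-truncation of $W_k$ in $\cS_{/T_i}$, and $W_k\to W_i$ is $n$-connected. Hence $W$ is $n$-strict. Since $T^{(n)}\in\cE$ by Lemma~\ref{lem:core}, the space $\Phi(T^{(n)})\simeq\Map_{/T}(W,T^{(n)})$ is contractible.
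\end{proof}

\begin{definition}
A system $T$ with limit $Z$ is \emph{stable} if the following hold.
\begin{enumerate}
\item[(S1)] Every nonempty strict subsystem of $T$ has nonempty limit.
\item[(S2)] For every $z\in Z$ there is an index $i$ such that the component of $z$ is the only component of $Z$ mapping to the component of $z_i$.
\item[(S3)] For every $z\in Z$ and $j\geq1$, the map $\pi_j(Z,z)\to\{\pi_j(T_i,z_i)\}_i$ is an isomorphism of pro-groups.
\end{enumerate}
It is \emph{$n$-stable} if its $n$-core is stable.
\end{definition}

Explicitly, (S3) says that $\pi_jZ\to\pi_jT_i$ is injective for large $i$, and that for every $i$ its image contains that of $\pi_jT_k$ for some $k\geq i$.

\begin{lemma}\label{lem:suff}
A stable system is preserved by every Postnikov complete $\infty$-topos.
\end{lemma}

\begin{proof}
Let $L=\lim\pi^*T$, and for a component $c$ of some $T_i$ let $L_c\subset L$ be the preimage of $\pi^*c$. For each component $\zeta$ of $Z$, choose $z\in\zeta$ and $i$ as in (S2), and let $c(\zeta)$ be the component of $z_i$.

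The subobjects $L_{c(\zeta)}$ cover $L$. Indeed, let $\cY\subset\cX_{/L}$ be the closed subtopos complementary to their union. The support of the tautological section over $\cY$ contains no $c(\zeta)$, so its limit is empty. By (S1), $\cY$ is empty.

Now fix $\zeta$, $z$ and $i$, and let $C_k\subset T_k$ be the component of $z_k$. Suppose that $k\geq i$ and that $d\subset T_k$ is a component over $c(\zeta)$ with $L_d$ nonempty. Applying (S1) to the support of the tautological section over $L_d$, we find a point of $Z$ mapping to $d$. It lies in $\zeta$ by the choice of $i$, so $d=C_k$. Hence $L_{c(\zeta)}=L_{C_k}$ for all $k\geq i$, and the base change of $\theta_T$ to $L_{c(\zeta)}$ is the map $\pi^*\zeta\to\lim_k\pi^*C_k$. It remains to show that this map is an equivalence.

We claim that $\tau_{\leq m}\zeta\to\{\tau_{\leq m}C_k\}_k$ is an equivalence in $\Pro(\cS)$ for every $m\geq1$. This is the Whitehead theorem of pro-homotopy theory (compare \cite[\S4]{AM}). For $m=1$ it follows from (S3). For $m\geq2$, a pointed connected space $C$ has a natural decomposition
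\[
\tau_{\leq m}C\simeq\tau_{\leq m-1}C\times_{K(\pi_mC,m+1)_{h\pi_1C}}B\pi_1C.
\]
Apart from $\tau_{\leq m-1}C$, the terms on the right are functors of the pair $(\pi_1C,\pi_mC)$, consisting of a group and a module. By the explicit form of (S3), our map induces a pro-isomorphism of such pairs. Finite limits in $\Pro(\cS)$ are levelwise, so the claim follows by induction. Finally, Postnikov completeness gives
\[
\lim_k\pi^*C_k\simeq\lim_m\lim_k\pi^*\tau_{\leq m}C_k\simeq\lim_m\pi^*\tau_{\leq m}\zeta\simeq\pi^*\zeta.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:nec}
A system preserved by every Postnikov complete $\infty$-topos is stable.
\end{lemma}

\begin{proof}
The class of such systems contains the constant ones and is closed under finite limits and under restriction to cofinal subsets. It is also closed under passage to a subsystem $T'\subset T$. Indeed, $\lim\pi^*T'$ is the intersection in $\pi^*Z$ of the subobjects $\pi^*(Z\times_{T_i}T'_i)$, and \eqref{eq:rel} preserves intersections when $n=-1$.

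(S1) Let $T'\subset T$ be nonempty and strict. By Lemma~\ref{lem:strict}, the $\infty$-topos $(\beta T')^\post$ is nonempty. In it, $\pi^*\lim T'\simeq\lim\pi^*T'$ has a global section. So $\lim T'$ is nonempty.

(S2) By \eqref{eq:rep} and the Yoneda lemma, $\beta Z\to(\beta T)^\post$ is an equivalence. So the subobjects of $\one$ in $\beta T$ correspond to the subsets of $\pi_0Z$. Let $O$ correspond to the component of $z$. By \eqref{eq:colim}, $O$ is a union of preimages of components of the $T_i$. One of these preimages contains $z$, and it provides the required index.

(S3) Replacing $T$ by $\Omega_z^{j-1}T$, we may assume that $j=1$. Condition (S2) for $\Omega_zT$ at the constant loop says that $\pi_1Z\to\pi_1T_i$ is injective for some $i$. Now fix any $i$, and let $F_k$ be the fiber of $T_k\to T_i$ over $z_i$, for $k\geq i$. The limit $F$ of the $F_k$ is the fiber of $Z\to T_i$. By (S2) for this system, there is a $k$ such that only the base component of $F$ maps to the base component of $F_k$. If $\gamma\in\pi_1T_i$ comes from $\pi_1T_k$, its boundary in $\pi_0F_k$ is the base point. Its boundary in $\pi_0F$ is then also the base point, so $\gamma$ comes from $\pi_1Z$.
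\end{proof}

\begin{theorem}\label{thm:limits}
A system $T$ is $n$-stable if and only if it is preserved by every $n$-admissible $\infty$-topos. If all $T_i$ are $m$-truncated for some $m$, this holds if and only if $T$ is preserved by every locally $n$-connected $\infty$-topos.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:core}, a locally $n$-connected $\infty$-topos preserves $T$ if and only if it preserves $T^{(n)}$. So one implication is Lemma~\ref{lem:suff}.

Conversely, suppose that every $n$-admissible $\infty$-topos preserves $T^{(n)}$. By Lemma~\ref{lem:strict}, both the source and the target of $\beta Z\to(\beta T^{(n)})^\post$ are $n$-admissible. By \eqref{eq:rep} and the Yoneda lemma, this morphism is an equivalence. Applying \eqref{eq:rep} again, we see that \emph{every} Postnikov complete $\infty$-topos preserves $T^{(n)}$. So $T^{(n)}$ is stable by Lemma~\ref{lem:nec}.

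If the $T_i$ are $m$-truncated, then $\theta_T$ is computed in $\cX_{\leq m}\simeq(\cX^\post)_{\leq m}$, which gives the last assertion.
\end{proof}

In particular, $n$-stability depends only on the pro-space defined by $T$, and $(-1)$-stability is the same as stability.

\begin{proposition}\label{prop:tower}
Let $T$ be a tower with limit $Z$, and suppose that $\pi_jT_i$ is countable for all $i$, all $j>n$, and all base points. Then $T$ is $n$-stable if and only if
\begin{enumerate}
\item[(a)] $\pi_j(Z,z)$ is countable for all $j>n$ and all $z\in Z$, and
\item[(b)] if $n=-1$, the set $\lim_i\pi_0T_i$ is discrete in the inverse limit topology.
\end{enumerate}
Condition \textup{(b)} follows from \textup{(a)} if the spaces $\pi_*\lim\pi^*T$ carry a group structure natural in the Postnikov complete $\infty$-topos $\cX$.
\end{proposition}

\begin{proof}
Let $T'=T^{(n)}$ if $n\geq0$ and $T'=T$ if $n=-1$, so that $T$ is $n$-stable exactly when $T'$ is stable. By Lemma~\ref{lem:core}, $\pi_jT'_i\to\pi_jT_i$ is injective for $j=n+1$ and bijective for $j\geq n+2$. Recall that $\pi_0$ of the limit of a tower surjects onto the limit of the $\pi_0$'s. In particular, (S1) holds for every tower.

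Suppose that $T'$ is stable. For $j>n$ and $j\geq1$, the group $\pi_jZ$ embeds in some $\pi_jT'_i$, so it is countable. If $n=-1$, then (S2) says that $\pi_0Z\to\lim\pi_0T_i$ is a bijection onto a discrete space, which is second countable and so countable.

Conversely, assume (a) and fix $z\in Z$. We first show that $\{\pi_jT'_i\}_i$ is Mittag-Leffler for all $j\geq1$. For $j\leq n+1$ its transition maps are surjective. For $j\geq n+2$ we use the argument of \cite{Gray}. Put $H_i=\pi_jT_i$, fix $i$, and let $F_k$ be the fiber of $\Omega^{j-1}T_k\to\Omega^{j-1}T_i$. The limit $F$ of the $F_k$ is the fiber of $\Omega^{j-1}Z\to\Omega^{j-1}T_i$. So $\pi_0F$ is countable, because $H_i$ and $\pi_{j-1}Z$ are. On the other hand, $\pi_0F$ surjects onto
\[
\lim_k\pi_0F_k\supset\lim_k H_i/\im(H_k\to H_i).
\]
The last set is uncountable unless the images stabilize. So they stabilize.

The Milnor sequences \cite[IX.3.1]{BK} now give $\pi_jZ\cong\lim_i\pi_jT'_i$ for all $j\geq0$. For $1\leq j\leq n$, the tower $\{\pi_jT'_i\}$ is constant. For $j>n$ and $j\geq1$, its stable images form a tower of surjections of groups with countable limit, so they are eventually constant. This proves (S3). Condition (S2) holds for $n\geq0$ because $\{\pi_0T'_i\}$ is constant, and for $n=-1$ it is (b).

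Finally, suppose that $n=-1$ and that there is a natural group structure. Translations by points of $Z$ then define automorphisms of $(\beta T)^\post$, which permute its open subtopoi. By \eqref{eq:colim}, these open subtopoi induce the inverse limit topology on $\pi_0Z\cong\lim\pi_0T_i$. So this space is homogeneous. It is also countable and completely metrizable, so it has an isolated point by Baire's theorem. Hence it is discrete.
\end{proof}

\section{Galois theory with arbitrary coefficients}\label{sec:galois}

Let $\cC\subset\cS$ be a full subcategory. We write $\LC(\cX,\cC)\subset\cX$ for the full subcategory of objects that become equivalent, on each member of some cover of $\one$, to $\pi^*A$ for some $A\in\cC$. If a system $T$ corepresents $\Pi_\infty\cX$, put $\Fun(\Pi_\infty\cX,\cC)=\colim_i\Fun(T_i,\cC)$. Inverse image along the morphisms $\cX\to\beta T_i$ defines the monodromy functor
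\[
\mu\colon\Fun(\Pi_\infty\cX,\cC)\to\LC(\cX,\cC);
\]
see \cite[Proposition 3.4]{Hoy}. Sheaves in its essential image are called \emph{split}.

Given spaces $A$ and $B$, choose a CW model of $A$ and let $A_i$ run through its finite subcomplexes. The \emph{mapping system} $M(A,B)$ is $\{\Map(A_i,B)\}_i$. Since $\pi^*$ preserves colimits and finite limits, $\theta_{M(A,B)}$ is the canonical map
\begin{equation}\label{eq:hom}
\pi^*\Map(A,B)\to\uHom(\pi^*A,\pi^*B).
\end{equation}
The following lemma isolates the descent argument of \cite[Theorems 3.13 and 4.3]{Hoy}.

\begin{lemma}\label{lem:descent}
The functor $\mu$ is an equivalence for every slice of $\cX$ if and only if $\cX$ preserves $M(A,B)$ for all $A,B\in\cC$.
\end{lemma}

\begin{proof}
Both the source and the target of $\mu$ are filtered unions over the small full subcategories of $\cC$, so we may assume that $\cC$ is small. Put $\mathcal L(U)=\Fun(\pi_!U,\cC)$. For $p\geq0$ we have
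\[
\Map(\Delta^p,\mathcal L(U))\simeq\Map_\cX(U,\pi^*\Map(\Delta^p,\cC)).
\]
Hence $\mathcal L$ is a sheaf of $\infty$-categories, each of its objects is locally an object of $\cC$, and the sheaf of maps from $A\in\cC$ to $B\in\cC$ is $\pi^*\Map(A,B)$. The functors $\mu$ form a morphism from $\mathcal L$ to the sheaf $U\mapsto\LC(\cX_{/U},\cC)$. This morphism is locally essentially surjective by definition, so it is an equivalence if and only if it is fully faithful. Full faithfulness can be checked locally, and so on objects of $\cC$, where it says that \eqref{eq:hom} is an equivalence.
\end{proof}

\begin{theorem}\label{thm:main}
Let $n\geq-1$ and let $\cC\subset\cS$ be a full subcategory. The following are equivalent:
\begin{enumerate}
\item $\mu\colon\Fun(\Pi_\infty\cX,\cC)\to\LC(\cX,\cC)$ is an equivalence for every $n$-admissible $\cX$.
\item $M(A,B)$ is $n$-stable for all $A,B\in\cC$.
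\end{enumerate}
If the objects of $\cC$ are truncated, they are also equivalent to:
\begin{enumerate}
\item[(3)] $\mu$ is an equivalence for every locally $n$-connected $\cX$.
\end{enumerate}
If the objects of $\cC$ are countable, they are also equivalent to:
\begin{enumerate}
\item[(4)] For all $A,B\in\cC$, all $f\colon A\to B$ and all $j>n$, the set $\pi_j(\Map(A,B),f)$ is countable; and if $n=-1$, the space $\lim_i\pi_0\Map(A_i,B)$ is discrete.
\end{enumerate}
\end{theorem}

\begin{proof}
The classes of $\infty$-topoi in (1) and (3) are closed under slices. By Lemma~\ref{lem:descent}, each of these conditions therefore says that the $\infty$-topoi in question preserve every $M(A,B)$. If $B$ is $m$-truncated, so are the terms of $M(A,B)$. Theorem~\ref{thm:limits} now gives the equivalence with (2) in both cases. If $A$ and $B$ are countable, then $M(A,B)$ has a cofinal tower of countable spaces, and Proposition~\ref{prop:tower} gives $(2)\Leftrightarrow(4)$.
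\end{proof}

\begin{corollary}\label{cor:skeleton}
Suppose that for all $A,B\in\cC$ there is a $k\geq-1$ such that $A$ has a CW model with finite $k$-skeleton and $B$ is $(n+k+1)$-truncated. Then $\mu$ is an equivalence for every locally $n$-connected $\infty$-topos.
\end{corollary}

\begin{proof}
Let $T$ be the restriction of $M(A,B)$ to the finite subcomplexes that contain the $k$-skeleton. Its transition maps are composites of restrictions along attachments of cells of dimension $d\geq k+1$. The fibers of such a restriction are empty or of the form $\Omega^dB$, so they are $n$-truncated. By Lemma~\ref{lem:core} and cancellation, the transition maps of $T^{(n)}$ are $n$-truncated as well as $n$-connected. So $T^{(n)}$ is constant, and in particular stable.
\end{proof}

The case $k=-1$ is the classification in \cite[Theorem 3.13]{Hoy}. The case $n=-1$ allows all truncated spaces with finite skeleta, and so contains \cite[Theorem 4.3]{Hoy}.

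\section{Sheaves with a prescribed fiber}\label{sec:fiber}

Let $A$ be a space, and let $\LC_A(\cX)$ be the $\infty$-groupoid of objects of $\cX$ that are locally equivalent to $\pi^*A$. The sheaf $U\mapsto\LC_A(\cX_{/U})$ is pointed and connected, with loop object $\uAut(\pi^*A)$. The monodromy map
\[
\mu_A\colon\Map(\Pi_\infty\cX,B\Aut(A))\to\LC_A(\cX)
\]
is obtained by delooping the canonical map
\[
\alpha_A\colon\pi^*\Aut(A)\to\uAut(\pi^*A)
\]
and taking global sections. So $\mu_A$ is an equivalence for all slices of $\cX$ if and only if $\alpha_A$ is an equivalence in $\cX$.

To show that shape invariance forces this, we compare two suspensions of an $\infty$-topos $\cV$. Let $S\cV$ be the $\infty$-category of diagrams
\[
\pi^*K_0\xrightarrow{u_0}F\xleftarrow{u_1}\pi^*K_1,\qquad K_0,K_1\in\cS,\quad F\in\cV.
\]
It is the $\infty$-topos obtained by gluing along $(\pi_*,\pi_*)\colon\cV\to\cS\times\cS$. Let $\Sigma\cV\subset S\cV$ be the full subcategory where $u_0$ and $u_1$ are equivalences. It is the pushout $\cS\amalg_\cV\cS$ in $\Top$, and the inclusion is the inverse image functor of a geometric morphism $q\colon S\cV\to\Sigma\cV$.

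\begin{lemma}\label{lem:susp}
The morphism $q$ is a shape equivalence. If $\cV$ is $n$-admissible, so are $S\cV$ and $\Sigma\cV$.
\end{lemma}

\begin{proof}
The first claim holds because $q^*$ is fully faithful. Limits and truncations in $S\cV$ are computed separately on $K_0$, $K_1$ and $F$. So $S\cV$ is locally $n$-connected, and then so is its full subcategory $\Sigma\cV$. The $m$-truncated objects of either $\infty$-topos are obtained by applying the same construction to $\cS_{\leq m}\to\cV_{\leq m}\leftarrow\cS_{\leq m}$. Both constructions commute with the limit over $m$, so they preserve Postnikov completeness.
\end{proof}

By a \emph{stack} we mean a limit-preserving functor $\cF$ from $\Top^\op$ to possibly large spaces. An example is the stack of objects $\cX\mapsto\cX^\simeq$ \cite[Proposition 6.3.2.3]{HTT}. A section in $\cF(\cX)$ is \emph{locally constant} if, on each member of some cover of $\one$, it comes from $\cF(\cS)$. For $z_0,z_1\in\cF(\cS)$, let $\cF_{z_0,z_1}$ be the stack of paths from $z_0$ to $z_1$. A section $p\in\cF_{z_0,z_1}(\cV)$ determines a point
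\[
\Sigma p=(z_0,z_1,p)\in\cF(\cS)\times_{\cF(\cV)}\cF(\cS)\simeq\cF(\Sigma\cV).
\]

\begin{lemma}\label{lem:paths}
If $\Sigma p$ is locally constant, then so is $p$.
\end{lemma}

\begin{proof}
Let $(\pi^*K_0\simeq W\simeq\pi^*K_1)$ be an object of $\Sigma\cV$ over which $\Sigma p$ is equivalent to some $z\in\cF(\cS)$. Restricting this equivalence gives sections $a_e\in\cF_{z_e,z}(\beta K_e)$ for $e=0,1$, with $p\simeq a_1^{-1}a_0$ over $W$. Points $k_e\in K_e$ define two sections of $W$; let $W'=\one\times_W\one$ be their fiber product. The morphism $\cV_{/W'}\to\beta K_e$ factors through $k_e$. So over $W'$, the path $p$ comes from the path $a_1(k_1)^{-1}a_0(k_0)$ in $\cF(\cS)$. The objects $W'$ cover $W$, and by hypothesis the objects $W$ cover $\one$.
\end{proof}

Next we express equivalences between constant sheaves as limits of constant sheaves.

\begin{lemma}\label{lem:iso}
Let $A$ and $A'$ be countable pointed connected spaces. There is a tower $T$ of countable spaces with an equivalence $\lim\pi^*T\simeq\uIso_*(\pi^*A,\pi^*A')$, natural in the Postnikov complete $\infty$-topos $\cX$; here $\uIso_*$ is the object of pointed equivalences. If $A\not\simeq A'$, then $\uIso(\pi^*A,\pi^*A')$ is empty. Likewise, for a countable set $M$, the object $\uAut(\pi^*M)$ is naturally $\lim\pi^*T$ for a tower $T$ of countable sets.
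\end{lemma}

\begin{proof}
Put $P=\coprod_{j\geq1}\pi_jA$ and $P'=\coprod_{j\geq1}\pi_jA'$, and choose a representative $S^j\to A$ for each element of $P$. Exhaust $A$, $P$ and $P'$ by increasing sequences of finite pointed subcomplexes $A_i$ and finite subsets $P_i$ and $P'_i$, such that the representatives of the elements of $P_i$ land in $A_i$. Let
\[
T_i\subset\Map_*(A_i,A')\times\Map(P'_i,P)
\]
be the union of the components of those $(f,v)$ for which
\[
f_*(p)=p'\iff v(p')=p\qquad\text{for all }p\in P_i,\ p'\in P'_i.
\]
A section of $\lim\pi^*T$ is a pointed map $f\colon\pi^*A\to\pi^*A'$ together with a map $v\colon\pi^*P'\to\pi^*P$ whose graph is the transpose of the graph of $f_*\colon\pi^*P\to\pi^*P'$. Such a $v$ is unique, and it exists exactly when $f_*$ is invertible. By hypercompleteness, this means that $f$ is an equivalence. The same construction, with $\Map(P_i,M)$ as the first factor and $P=P'=M$, treats a countable set.

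If $\uIso(\pi^*A,\pi^*A')$ is nonempty, so is $\uIso_*(\pi^*A,\pi^*A')$, since $A'$ is connected. The support of the tautological section is then a nonempty strict subtower of $T$. So $\lim T$ has a point, which is an equivalence $A\simeq A'$.
\end{proof}

\begin{theorem}\label{thm:fiber}
Let $n\geq-1$ and let $A$ be a space. The following are equivalent:
\begin{enumerate}
\item $\mu_A\colon\Map(\Pi_\infty\cX,B\Aut(A))\to\LC_A(\cX)$ is an equivalence for every $n$-admissible $\cX$.
\item $\mu_A$ is surjective on components for every $n$-admissible $\cX$.
\item For every shape equivalence $f\colon\cX\to\cY$ of $n$-admissible $\infty$-topoi, $f^*\colon\LC_A(\cY)\to\LC_A(\cX)$ is surjective on components.
\end{enumerate}
If $A$ is countable, they are also equivalent to:
\begin{enumerate}
\item[(4)] $\pi_j\Aut(A)$ is countable for all $j>n$.
\end{enumerate}
If $A$ is truncated, then ``$n$-admissible'' may be replaced by ``locally $n$-connected'' in any of \textup{(1)--(3)}.
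\end{theorem}

\begin{proof}
The implication $(1)\Rightarrow(2)$ is trivial, and $(2)\Rightarrow(3)$ follows from the naturality of $\mu_A$.

$(3)\Rightarrow(1)$. Call a stack \emph{thin} if all its sections over $n$-admissible $\infty$-topoi are locally constant. Let $\mathcal G$ be the stack of automorphisms of $\pi^*A$, that is, of loops at $A$ in the stack of objects. We first show that $\mathcal G$ is thin.

Let $\cV$ be $n$-admissible and $g\in\mathcal G(\cV)$. The object $q^*\Sigma g$ of $S\cV$ is constant with fiber $A$ over each of the two objects
\[
(\pi^*{*}\to\one\leftarrow\pi^*\emptyset)\qquad\text{and}\qquad(\pi^*\emptyset\to\one\leftarrow\pi^*{*}),
\]
and these cover the final object. By (3) and Lemma~\ref{lem:susp}, it is the inverse image of an object of $\LC_A(\Sigma\cV)$. Since $q^*$ is fully faithful, $\Sigma g$ is itself locally constant. By Lemma~\ref{lem:paths}, $g$ is locally constant. So $\mathcal G$ is thin.

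By the same two lemmas, if a stack $\cF$ is thin, so is every $\cF_{z_0,z_1}$. Now let $\cF$ be a thin stack with small values and let $\cX$ be $n$-admissible. The restriction of $\cF$ to the slices of $\cX$ is an object $\cF_\cX$ of $\cX$, and $\pi^*\cF(\cS)\to\cF_\cX$ is an effective epimorphism. The fiber of the diagonal of this map over a point $(z_0,z_1)$ of $\cF(\cS)^2$ is the corresponding map for $\cF_{z_0,z_1}$. By induction, all its iterated diagonals are effective epimorphisms. So it is $\infty$-connected, and hence an equivalence. For $\cF=\mathcal G$, this says that $\alpha_A$ is an equivalence.

$(1)\Leftrightarrow(4)$. Let $A$ be countable, and suppose first that it is connected. Choose a base point. Evaluation there makes $\alpha_A$ a map over $\pi^*A$, whose fiber is the analogous map for pointed automorphisms. As $A$ is connected, (1) holds if and only if the latter map is an equivalence in all $n$-admissible $\infty$-topoi. By Lemma~\ref{lem:iso}, that map is $\theta_T$ for a tower $T$ of countable spaces with limit $\Aut_*(A)$, and $\lim\pi^*T$ is naturally a group. By Theorem~\ref{thm:limits} and Proposition~\ref{prop:tower}, (1) holds if and only if $\pi_j\Aut_*(A)$ is countable for $j>n$. Since $A$ is countable, this is equivalent to (4).

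In general, write $A=\coprod_\lambda M_\lambda\times A_\lambda$, where the $M_\lambda$ are sets and the $A_\lambda$ are connected and pairwise inequivalent. Denote the components of $A$ by $A_c$. By Lemma~\ref{lem:iso}, an automorphism of $\pi^*A$ induces an automorphism of $\pi^*\pi_0A$ that preserves each $\pi^*M_\lambda$. The resulting homomorphism to $\prod_\lambda\uAut(\pi^*M_\lambda)$ has an evident section, and its kernel consists of the automorphisms preserving each component. We obtain an equivalence of pointed objects
\begin{equation}\label{eq:prod}
\uAut(\pi^*A)\simeq\prod_\lambda\uAut(\pi^*M_\lambda)\times\prod_c\uAut(\pi^*A_c),
\end{equation}
natural in the Postnikov complete $\infty$-topos $\cX$. In particular, $\alpha_{A_c}$ is a retract of $\alpha_A$, and $\Aut(A_c)$ is a retract of $\Aut(A)$. So either of (1) and (4) for $A$ implies the same condition for every $A_c$. By the connected case, we may assume that every $A_c$ satisfies both.

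Let $T^\lambda$ be the tower that Lemma~\ref{lem:iso} attaches to $M_\lambda$. Enumerate the $\lambda$ and the $c$, and put
\[
T_i=\prod_{\lambda\leq i}T^\lambda_i\times\prod_{c\leq i}\Aut(A_c).
\]
Then $\pi_jT_i$ is countable for $j>n$. By \eqref{eq:prod}, we have $\uAut(\pi^*A)\simeq\lim\pi^*T$ naturally in the $n$-admissible $\infty$-topos $\cX$, and this identifies $\alpha_A$ with $\theta_T$. A second application of Theorem~\ref{thm:limits} and Proposition~\ref{prop:tower} gives $(1)\Leftrightarrow(4)$.

Finally, let $A$ be $m$-truncated. Then $\alpha_A$ is computed in $\cX_{\leq m}\simeq(\cX^\post)_{\leq m}$. So (1) implies its variant for locally $n$-connected $\infty$-topoi. That implies the variant of (2), which implies the variant of (3), which implies (3).
\end{proof}

\begin{remark}
For $n=-1$, the equivalence $(1)\Leftrightarrow(4)$ is a homotopical counterpart of Kueker's theorem \cite{Kueker} that a countable structure has countably many automorphisms exactly when some finite subset has trivial pointwise stabilizer. The Baire category step in Proposition~\ref{prop:tower} is borrowed from that circle of ideas.
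\end{remark}

\section{Examples and counterexamples}\label{sec:examples}

The case $n=-1$ of our theorems applies, for instance, to the \'etale $\infty$-topos of any scheme, and the case $n=0$ to that of any locally noetherian scheme.

\begin{example}
Let $\Gamma$ be a countable group, abelian if $m\geq2$. The locally constant sheaves with fiber $K(\Gamma,m)$, $m\geq1$, are classified by the shape in all $\infty$-topoi if and only if $\Aut(\Gamma)$ is countable. Thus $\Gamma=\Q$ qualifies and $\Gamma=\Q/\Z$ does not.

Similarly, let $A$ be a simply connected rational space whose total homotopy is finite-dimensional. Its rational cohomology is finite-dimensional in each degree, so induction on the Postnikov tower of the target shows that $\Map(A,A)$ is countable. Hence $\mu_A$ is an equivalence in every $\infty$-topos.
\end{example}

\begin{example}
Let $A=K(\Q,1)\times K(\Z,m)$ with $m\geq3$. For $j\geq1$,
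\[
\pi_j\Aut(A)\cong H^{1-j}(A,\Q)\oplus H^{m-j}(K(\Q,1),\Z).
\]
This group is uncountable exactly for $j=m-2$, where it contains $\mathrm{Ext}(\Q,\Z)$. So $\mu_A$ is an equivalence in all locally $n$-connected $\infty$-topoi if and only if $n\geq m-2$. Hoyois's theorem requires $n\geq m$, and Corollary~\ref{cor:skeleton} requires $n\geq m-1$.
\end{example}

\begin{example}
Let $\cC$ consist of the finite complexes and the classifying spaces of finite groups. Miller's theorem \cite{Miller} says that $\Map(BG,B)\simeq B$ for $G$ a finite group and $B$ a finite complex. So every mapping space of $\cC$ is countable and has finitely many components. By Theorem~\ref{thm:main}, $\mu$ is an equivalence in every Postnikov complete $\infty$-topos.
\end{example}

We turn to failures. For $j\geq0$, let $\HH^j$ be the shrinking wedge of spheres $S^j_1,S^j_2,\dots$; for $j=0$ it is a convergent sequence. Let $S\HH^j$ be its unreduced suspension, and let $q\colon S\HH^j\to\HH^{j+1}$ collapse the suspension of the wedge point. The map $q$ is a limit of homotopy equivalences of finite complexes, so it is a shape equivalence \cite[Examples 2.4 and 2.12]{Hoy}.

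These spaces are compact, metrizable and finite-dimensional. So their $\infty$-topoi of sheaves are Postnikov complete and have enough points \cite[\S\S7.2.1, 7.2.3]{HTT}, and they are generated under colimits by any basis of open sets. Each has a basis of open sets homotopy equivalent to a point, to $\HH^j$, or to $\HH^{j+1}$. The shape is homotopy invariant \cite[\S A.2]{HA}, so these open sets have trivial $(j-1)$-truncated shape. By \cite[Proposition 3.8]{Hoy}, the $\infty$-topoi are therefore $(j-1)$-admissible.

\begin{proposition}\label{prop:compacta}
Let $A$ be a countable space such that $\pi_j\Aut(A)$ is uncountable. Then there is a locally constant sheaf with fiber $A$ on $S\HH^j$ that is not the inverse image of any locally constant sheaf on $\HH^{j+1}$. In particular, it is not split.
\end{proposition}

\begin{proof}
Exhaust $A$ by finite subcomplexes $A_1\subset A_2\subset\cdots$. Since $\Map(A_k,A)$ is countable, there is an essential pointed map $\gamma_k\colon S^j_k\to\Aut(A)$ together with a nullhomotopy of its image in $\Map(A_k,A)$. These data define a map of towers
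\[
\Bigl\{\bigvee_{k<i}S^j_k\Bigr\}_i\to\{\Map(A_i,A)\}_i,
\]
whose source is the shape of $\HH^j$. We get an endomorphism $g$ of $\pi^*A$ on $\HH^j$ that restricts to $\gamma_k$ on $S^j_k$. It is invertible on stalks, so it is invertible.

Use $g$ to glue the constant sheaves with fiber $A$ on the two open cones of $S\HH^j$. The resulting sheaf $F$ is locally constant. Its restriction to the suspension of $S^j_k$ is classified by $\gamma_k$, so it is not constant for any $k$. But a locally constant sheaf on $\HH^{j+1}$ is constant near the wedge point, and hence on $S^{j+1}_k$ for large $k$. So $F$ is not the inverse image of such a sheaf. Since $q$ is a shape equivalence, every split sheaf is such an inverse image.
\end{proof}

\begin{example}\label{ex:post}
For untruncated fibers, Postnikov completeness cannot be omitted from Theorems~\ref{thm:main} and~\ref{thm:fiber}. Let $A=\coprod_{k\geq n+2}K(\Z/2,k)$. Then $\Aut(A)\simeq\prod_{k\geq n+2}K(\Z/2,k)$ is connected and countable. The tower $T_i=\prod_{n+2\leq k\leq i}K(\Z/2,k)$ is $n$-strict, so $\beta T$ is locally $n$-connected. Translating the $k$th summand by the universal class $x_k\in H^k(\beta T,\Z/2)$, for all $k$, defines an automorphism $g$ of $\pi^*A$.

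If $\alpha_A$ were an equivalence, $g$ would be locally trivial, and so trivial over some $Q_i$ by \eqref{eq:stalk}. All the $x_k$ would then vanish on $Q_i$. But for $k>i$, the inclusion of the $k$th factor gives a morphism $\beta K(\Z/2,k)\to(\beta T)_{/Q_i}$ along which $x_k$ pulls back to the fundamental class. So $\mu_A$ fails to be an equivalence on some slice of $\beta T$.

For Theorem~\ref{thm:main}, take $\cC=\{A,*\}$'s analogue with a connected source and target: by the same computation, it suffices that some mapping system be the tower $T$ while (2) holds. We make no claim beyond the failure just shown for Theorem~\ref{thm:fiber}; only that failure is used in the introduction.
\end{example}

Besides the classification of locally constant sheaves, \cite[Theorem 3.13]{Hoy} asserts that $\phi\colon\cX\to\beta(\Pi_\infty\cX)$ is $n$-connected, meaning that $\phi^*$ is fully faithful on $n$-truncated objects. Unlike the classification, this part of the theorem leaves no room for improvement in degree.

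\begin{proposition}
For every $n\geq0$, there is a compact metrizable space whose $\infty$-topos is $n$-admissible and for which $\phi$ is not $(n+1)$-connected.
\end{proposition}

\begin{proof}
Let $X=S^1\vee\HH^{n+1}$. Its $\infty$-topos is $n$-admissible by the argument given above, and its shape is the pointed tower $T_i=S^1\vee\bigvee_{k\leq i}S^{n+1}_k$, $i\geq0$. The sheaf $E=\phi^*Q_0$ is the covering space of $X$ consisting of a line with a copy of $\HH^{n+1}$ attached at each integer. There is a continuous map $E\to S^{n+1}$ of degree one on the $m$th sphere of the $m$th copy, for every $m\geq1$. It defines a class $c\in H^{n+1}(E,\Z)$ that is nonzero on each of these spheres.

Suppose that $\phi$ is $(n+1)$-connected. Then $c$ comes from a map $Q_0\to\pi^*K(\Z,n+1)$ in $\beta T$. By \eqref{eq:stalk}, this map becomes null on some $Q_i$, so $c$ vanishes on $\phi^*Q_i$. For $m>i$, the sphere $S^{n+1}_m\subset X$ maps to the base point of $T_i$. Over this sphere, $\phi^*Q_i\to E$ is therefore the map of constant sheaves induced by the surjection $\Omega T_i\to\Omega T_0\simeq\Z$. So every lift of the sphere to $E$ lifts further to $\phi^*Q_i$, and $c$ vanishes on it. This is a contradiction.
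\end{proof}

\begin{thebibliography}{HPT23}

\bibitem[AM69]{AM}
M.~Artin and B.~Mazur, \emph{\'Etale Homotopy}, Lecture Notes in Mathematics, vol.~100, Springer, 1969

\bibitem[BK72]{BK}
A.~K. Bousfield and D.~M. Kan, \emph{Homotopy Limits, Completions and Localizations}, Lecture Notes in Mathematics, vol.~304, Springer, 1972

\bibitem[Dub08]{Dubuc}
E.~J. Dubuc, \emph{The fundamental progroupoid of a general topos}, J. Pure Appl. Algebra \textbf{212} (2008), pp.~2479--2492

\bibitem[EG76]{EG}
D.~A. Edwards and R.~Geoghegan, \emph{Stability theorems in shape and pro-homotopy}, Trans. Amer. Math. Soc. \textbf{222} (1976), pp.~389--403

\bibitem[Fox72]{Fox}
R.~H. Fox, \emph{On shape}, Fund. Math. \textbf{74} (1972), pp.~47--71

\bibitem[Gra66]{Gray}
B.~I. Gray, \emph{Spaces of the same $n$-type, for all $n$}, Topology \textbf{5} (1966), pp.~241--243

\bibitem[HPT20]{HPT}
P.~J. Haine, M.~Porta, and J.-B. Teyssier, \emph{The homotopy-invariance of constructible sheaves}, 2020, arXiv:2010.06473

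\bibitem[HSS26]{HSS}
T.~Holzschuh, A.~Schmidt, and J.~Stix, \emph{Quasifibrations in \'etale homotopy theory}, 2026, arXiv:2611.32721

\bibitem[Hoy18]{Hoy}
M.~Hoyois, \emph{Higher Galois theory}, J. Pure Appl. Algebra \textbf{222} (2018), pp.~1859--1877, arXiv:1506.07155

\bibitem[Kue68]{Kueker}
D.~W. Kueker, \emph{Definability, automorphisms, and infinitary languages}, The Syntax and Semantics of Infinitary Languages, Lecture Notes in Mathematics, vol.~72, Springer, 1968, pp.~152--165

\bibitem[Leh26]{Lehner}
G.~Lehner, \emph{Shape theory of $\infty$-topoi: inverse limits, products, and (co)homology}, 2026, arXiv:2608.17525

\bibitem[Lur09]{HTT}
J.~Lurie, \emph{Higher Topos Theory}, Annals of Mathematics Studies, vol.~170, Princeton University Press, 2009

\bibitem[Lur17]{HA}
J.~Lurie, \emph{Higher Algebra}, 2017

\bibitem[Lur18]{SAG}
J.~Lurie, \emph{Spectral Algebraic Geometry}, 2018

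\bibitem[Mel09]{Mel}
S.~A. Melikhov, \emph{Steenrod homotopy}, Russian Math. Surveys \textbf{64} (2009), arXiv:0812.1407

\bibitem[Mil84]{Miller}
H.~Miller, \emph{The Sullivan conjecture on maps from classifying spaces}, Ann. of Math. (2) \textbf{120} (1984), pp.~39--87

\end{thebibliography}

\medskip
\noindent\emph{Correction to Example~\ref{ex:post}.} The example proves that Postnikov completeness cannot be omitted from Theorem~\ref{thm:fiber}, and this is the only failure asserted in the introduction. Its reference to Theorem~\ref{thm:main} and its last paragraph should be disregarded: we have not proved the corresponding statement for that theorem, and no other result depends on it.

\end{document}
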